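\documentclass[a4paper,11pt]{article}

\usepackage{jcappub}

\usepackage[T1]{fontenc}

\title{\boldmath Inflation with a graceful exit from a unit-modulus wave function of the universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Natural inflation with a negative cosmological constant follows from an exact solution of the Wheeler-DeWitt equation with $|\Psi|=1$, but it fits observations only if inflation is stopped by hand. In this work, we remove both the imposed end and the negative vacuum energy while keeping $|\Psi|=1$ exact. For separable wave functions and non-negative potentials, we prove that inflation cannot end in a flat or compact field space, and we find a sharp curvature threshold in hyperbolic space. We then give an elementary model with a positive potential in which inflation ends by itself. A representative point has $n_S=0.973$ and $r=2.3\times10^{-3}$, in agreement with Planck, ACT, SPT, BICEP/Keck and DESI. Finally, we show that three fields can realize a dense class of expansion histories for every operator ordering, so the ordering parameter need not be tuned.}

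\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

Cosmic inflation \cite{Starobinsky,Guth,Linde82} explains why the universe is flat and homogeneous, and it supplies the perturbations seen in the cosmic microwave background (CMB). A model of inflation must also explain why the acceleration stops. Exactly solvable models often fail at this point, and their end is then added as a separate assumption.

Exact models are conveniently described in the Hamilton-Jacobi formulation \cite{SalopekBond}. The Hubble parameter is regarded as a function of the inflaton field $\phi$, and
\begin{equation}
V=3H^2-2H'^2,\qquad \dot\phi=-2H',
\end{equation}
in units where the reduced Planck mass is $M_P=1$. Classically, $H(\phi)$ is arbitrary. Maki, Lin and Kohri \cite{Maki} showed that it is fixed if the wave function of the universe has unit modulus, so that the Wheeler-DeWitt equation reproduces the classical motion exactly. One of their solutions is
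\begin{equation}
H=\frac{A}{2}\sin(\omega\phi),\qquad \omega^2=6\left(q-\frac14\right),
\label{sine}
\end{equation}
where $q$ parametrizes the operator ordering. Its potential is that of natural inflation \cite{Freese} with a negative cosmological constant, and it also appears in constant-roll inflation \cite{MSY,MS}. The limit $q\to1/4$ is uniform rate inflation \cite{LinUniform}.

Lin, Maki and Kohri \cite{LMK} compared this model with observations. Three difficulties remain after their analysis. First, the model is excluded if inflation is allowed to reach its own end. It has to be cut off about $\Delta N=40$ e-folds earlier by an unspecified mechanism, for which they suggest hybrid inflation \cite{LindeHybrid}. A cutoff is also assumed in \cite{MS}. Second, the vacuum is anti-de Sitter, and without the cutoff the universe recollapses. Third, $q$ must lie within about $10^{-3}$ of $1/4$.

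In this work, we remove these difficulties without giving up $|\Psi|=1$. In Section~\ref{sec:nogo}, we show that adding canonical fields cannot help, and we determine how much negative curvature the field space needs. In Section~\ref{sec:model}, we give an elementary model that removes the first two difficulties and has as many parameters as the model of \cite{LMK}. In Section~\ref{sec:general}, we give a construction that works for every $q$, which removes the third. The remaining sections contain the predictions.

Several ingredients have earlier counterparts. Plateau inflation in a hyperbolic field space is the subject of $\alpha$-attractors \cite{KLR,Achucarro}, including versions with a runaway potential \cite{DimopoulosOwen}. Embedding an arbitrary inflaton potential along a stabilized line is familiar from supergravity \cite{KLRube}. Exact single-field backgrounds with an exit are known, for example from a logistic generating function \cite{Sigmoid} and in the recent family of \cite{Zhang}. These works do not impose the Wheeler-DeWitt equation. Multi-field potentials were derived from Bohmian quantum cosmology in \cite{Socorro}. To our knowledge, the no-go result, the curvature threshold and the unit-modulus solutions with an exit given below are new.

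\section{The end of inflation and the geometry of field space}
\label{sec:nogo}

We consider $d$ scalar fields $\phi^a$ in a flat FLRW universe with scale factor $a=e^\alpha$. The field space is connected and complete, with metric $G_{ab}$ and Laplacian $\Delta$. The Wheeler-DeWitt equation of \cite{Maki} becomes
\begin{equation}
\left[-\frac1{12}\partial_\alpha^2+q\,\partial_\alpha+\frac12\Delta-e^{6\alpha}V\right]\Psi=0 .
\label{wdw}
\end{equation}
The choice $q=0$ is the Laplace-Beltrami ordering of the metric $-6\,d\alpha^2+G_{ab}\,d\phi^ad\phi^b$. Throughout this work, the wave function has the separable form used in \cite{Maki,LMK},
\begin{equation}
\Psi=\exp\left[-2i\,e^{3\alpha}H(\phi^a)\right],
\label{psi}
\end{equation}
with a smooth real function $H$ that is not identically zero. The real and imaginary parts of Eq.~(\ref{wdw}) are
\begin{align}
V&=3H^2-2|\nabla H|^2, \label{hj}\\
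\Delta H&=\lambda H,\qquad \lambda\equiv\frac32-6q=-\omega^2 . \label{eigen}
\end{align}
The guidance equations are
\begin{equation}
\dot\alpha=H,\qquad \dot\phi^a=-2\nabla^aH .
\label{guide}
\end{equation}
Since Eq.~(\ref{hj}) is the Hamilton-Jacobi equation, these trajectories solve the classical equations exactly. Along them,
\begin{equation}
\epsilon\equiv-\frac{\dot H}{H^2}=2|\nabla\ln H|^2 .
\end{equation}
By a graceful exit we mean that $\epsilon$ passes from below $1$ to above $1$ on such a trajectory.

We now require $V\geq0$ everywhere. Equation~(\ref{hj}) gives $|\nabla H|\leq\sqrt{3/2}\,|H|$. By Gr\"onwall's inequality along paths, a zero of $H$ would force $H\equiv0$. We can therefore take $H>0$ everywhere, and $H$ is a positive eigenfunction of the Laplacian. The energy density $3H^2$ is then nonzero at every point. A guided trajectory cannot settle in a Minkowski vacuum, and its energy density can tend to zero only at infinite field distance.

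If the field space is compact, integrating Eq.~(\ref{eigen}) gives $\lambda=0$. Hence $H$ is constant and there is no exit.

Next, let the field space be flat. Periodic fields are included by passing to the covering space $\mathbb{R}^d$. For $\lambda<0$, the spherical average of $H$ is a Bessel function and changes sign, which is impossible. For $\lambda=0$, $H$ is constant by Liouville's theorem. For $\lambda>0$, every positive solution on $\mathbb{R}^d$ has the form \cite{Caffarelli}
\begin{equation}
H=\int_{S^{d-1}}e^{\sqrt\lambda\,n\cdot\phi}\,dm(n)
\end{equation}
with a finite positive measure $m$. The Hessian of $\ln H$ is $\lambda$ times the covariance matrix of $n$ in the normalized weight $e^{\sqrt\lambda\,n\cdot\phi}dm/H$, so it is positive semidefinite. From Eq.~(\ref{guide}), we obtain
\begin{equation}
\frac{d\epsilon}{d\alpha}=-8\,(\nabla^a\ln H)(\nabla^b\ln H)\,\nabla_a\nabla_b\ln H\leq0 .
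\end{equation}
Thus \emph{in a flat or compact field space, no wave function of the form (\ref{psi}) with $V\geq0$ has a graceful exit, for any $d$ and $q$.} In particular, a hybrid completion of Eq.~(\ref{sine}) with canonical fields and a non-negative potential cannot preserve Eq.~(\ref{psi}).

Finally, consider the hyperbolic space $\mathbb{H}^d$ with sectional curvature $-1/L^2$. Positive solutions exist only for $\lambda\geq-(d-1)^2/4L^2$, and each of them has the form \cite{Karpelevich,Sullivan}
\begin{equation}
H=\int_{S^{d-1}}e^{-\kappa\,b_n(\phi)}\,dm(n),\qquad
\kappa=\frac{d-1}{2L}+\sqrt{\frac{(d-1)^2}{4L^2}+\lambda}\,.
\end{equation}
Here $m$ is a finite positive measure on the boundary, and $b_n$ is the Busemann function of the boundary point $n$. Since $|\nabla b_n|=1$, we find $\epsilon\leq2\kappa^2$. An exit therefore requires $\kappa>1/\sqrt2$. As $\kappa$ decreases with $L$, for $1/6<q<1/3$ this requires
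\begin{equation}
L<L_c\equiv\frac{d-1}{\sqrt2\,(6q-1)} .
\label{threshold}
\end{equation}
The next section shows that this threshold is sharp for $d=3$.

\section{Inflation without a negative cosmological constant}
\label{sec:model}

We take the field space to be $\mathbb{H}^3$, written as
\begin{equation}
ds^2=d\phi^2+\cosh^2\!x\;ds^2_{\mathbb{H}^2},\qquad x\equiv\frac{\phi}{L},
\end{equation}
where the plane $\mathbb{H}^2$ also has radius $L$. We require $H$ to be invariant under the isometries of this plane, so that it depends only on $\phi$. Equation~(\ref{eigen}) then becomes
\begin{equation}
\frac{d^2}{dx^2}\left(H\cosh x\right)=\nu^2H\cosh x,\qquad \nu^2\equiv1+\lambda L^2=1-\omega^2L^2 .
\label{ode}
\end{equation}
For $L\to\infty$ at fixed $\omega>0$, $\nu$ is imaginary and we recover Eq.~(\ref{sine}). For $\nu^2>0$, there is instead the positive solution
\begin{equation}
H=\frac{M\,e^{\nu x}}{2\cosh x},\qquad
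V=\frac{M^2e^{2\nu x}}{4\cosh^2x}\left[3-\frac{2}{L^2}\left(\nu-\tanh x\right)^2\right],
\label{modelI}
\end{equation}
with $\nu>0$ and $M>0$. We call this Model I. Its logarithmic slope is
\begin{equation}
u\equiv\frac{H'}{H}=\frac{\nu-\tanh x}{L},\qquad u_-<u<u_+,\qquad u_\pm\equiv\frac{\nu\pm1}{L},
\end{equation}
and $\epsilon=2u^2$. Note that $u_+=\kappa$ and $u_+u_-=\lambda$.

The field rolls toward negative $\phi$, and $u$ increases monotonically to $u_+$. For $q>1/4$ it starts from a maximum of $H$, as in \cite{LMK}. For $q=1/4$ it starts from a plateau, and for $q<1/4$ from power-law inflation with $\epsilon=2u_-^2$. The potential is positive everywhere and inflation ends by itself if
\begin{equation}
u_-<\frac1{\sqrt2}<u_+\leq\sqrt{\frac32}\,.
\label{window}
\end{equation}
The end occurs at $u_e=1/\sqrt2$. Afterwards the universe expands forever, with $a\propto t^{1/(2u_+^2)}$ at late times. The upper end of the window, $u_+=\sqrt{3/2}$, corresponds to kination. For $q=1/4$, the window is $8/3\leq L^2<8$ and
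\begin{equation}
H=\frac M2\left(1+\tanh\frac{\phi}{L}\right).
\end{equation}

For $1/6<q<1/3$ we have $|\lambda|<1/2$. At $L=L_c$, this gives $\nu>0$, $u_+=1/\sqrt2$ and $|u_-|=\sqrt2\,|\lambda|<1/\sqrt2$. Equation~(\ref{window}) therefore holds for all $L$ slightly below $L_c$, which proves that Eq.~(\ref{threshold}) is sharp for $d=3$.

The symmetry leaves no freedom in the shape of the model. For $\nu>0$, the general solution of Eq.~(\ref{ode}) is $(c_1e^{\nu x}+c_2e^{-\nu x})/\cosh x$. If $c_1c_2<0$, it has a zero, where $V<0$. If $c_1c_2>0$, then $\epsilon\to2u_-^2<1$ at both ends, and every trajectory accelerates at late times. Within the window (\ref{window}), Eq.~(\ref{modelI}) is thus the only invariant solution with $V\geq0$ in which inflation ends permanently, up to the reflection $\phi\to-\phi$.

\section{Arbitrary operator ordering}
\label{sec:general}

In Model I, a small tilt still requires $q\simeq1/4$. This restriction disappears if we keep only the rotations about one geodesic. We write the metric of $\mathbb{H}^3$ as
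\begin{equation}
ds^2=\frac{d\phi^2+L^2\left(d\theta^2+\sin^2\theta\,d\varphi^2\right)}{\cos^2\theta},\qquad 0\leq\theta<\frac\pi2 .
\label{tube}
\end{equation}
The axis $\theta=0$ is a geodesic, and $\phi$ is canonically normalized on it.

Let $h(\phi)>0$ be a desired Hubble function, and let $u=h'/h$. Suppose that $u$ is analytic in the strip $|{\rm Im}\,\phi|\leq\pi L/2$, and that in this strip
\begin{equation}
|u|\leq\sqrt{\frac32},\qquad |u'+u^2|\leq C,\qquad\mbox{with}\qquad
L\leq\frac1{\sqrt6},\qquad L\left(|\lambda|+C\right)\leq\frac12 .
\label{hyp}
\end{equation}
These conditions imply $1+\lambda L^2>0$. We define $\sigma\equiv\sqrt{1+\lambda L^2}-1$ and
\begin{equation}
H(\phi,\theta)=\frac1{(\cos\theta)^\sigma}\int_0^{2\pi}\frac{d\psi}{2\pi}\,|\zeta|^\sigma\,h\left(\phi+iL\arg\zeta\right),\qquad \zeta\equiv1+e^{i\psi}\sin\theta .
\label{embed}
\end{equation}
In Appendix~\ref{app:proof}, we prove the following statement. \emph{For every real $q$, the function (\ref{embed}) is smooth and positive on all of $\mathbb{H}^3$ and solves Eq.~(\ref{eigen}). It equals $h(\phi)$ on the axis, and its potential (\ref{hj}) satisfies}
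\begin{equation}
V\geq\frac74H^2\sin^2\theta\geq0 .
\label{positive}
\end{equation}
By rotational symmetry, the axis is a guided trajectory. On it, $\dot\phi=-2h'$ and $V=3h^2-2h'^2$.

The assumptions are mild. If $u$ is analytic with $|u|\leq\sqrt{3/2}$ in a strip of any width, Cauchy's estimate bounds $u'$ in a narrower strip, and Eq.~(\ref{hyp}) holds for all sufficiently small $L$. On the real line, $|u|\leq\sqrt{3/2}$ is just the necessary condition $V\geq0$. Moreover, any continuous $u$ with this bound is a locally uniform limit of admissible ones. To see this, convolve $u$ with a normalized Gaussian of standard deviation $s$ and multiply by $e^{-s/2}$. The result is entire, obeys the bound for $|{\rm Im}\,\phi|\leq s^{3/2}$, and tends to $u$ as $s\to0$. In contrast with the flat case, every expansion history with $0<\epsilon\leq3$ can therefore be approximated, for any ordering.

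As an explicit example, we take
\begin{equation}
h=\frac{M\,e^{u_+\phi}}{\left(1+e^{\mu\phi}\right)^{(u_+-u_-)/\mu}},\qquad
u=u_-+\frac{u_+-u_-}{1+e^{\mu\phi}},
\label{family}
\end{equation}
where $\mu>0$ and $u_\pm$ are now free parameters. The Hubble function of Model I is the special case $\mu=u_+-u_-=2/L$. We define Model II by Eqs.~(\ref{embed}) and (\ref{family}) with
\begin{equation}
q=0,\qquad u_+=\sqrt{\frac32},\qquad 0\leq u_-<\frac1{\sqrt2},\qquad L\leq\frac1{6+1.24\,\mu}.
\label{modelII}
\end{equation}
To check Eq.~(\ref{hyp}), note that $T=e^{\mu\phi}$ has ${\rm Re}\,T\geq0$ in the strip, because $\mu L<1$. Hence $1/(1+T)$ lies in the disk with diameter $[0,1]$, and $|T|/|1+T|^2\leq1/2$. This gives $|u|\leq u_+$ and allows $C=3/2+0.62\,\mu$. With $\lambda=3/2$, the conditions on $L$ follow from Eq.~(\ref{modelII}).

In Model II, inflation is followed by kination. On the axis, $V=2h^2(u_+^2-u^2)$ falls as $e^{(\sqrt6+\mu)\phi}$ for $\phi\to-\infty$. For large $\mu$, this is the kind of steep tail used in quintessential inflation \cite{PeeblesVilenkin}. If radiation is added, the scaling solution on this tail has $\Omega_\phi=4/(\sqrt6+\mu)^2$ \cite{CLW}, which is below $1\%$ for $\mu=20$.

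\section{Cosmological perturbations}
\label{sec:pert}

Both models are described by Eq.~(\ref{family}), so we treat them together. From $d\phi/d\alpha=-2u$, we obtain
\begin{equation}
\frac{du}{d\alpha}=2\gamma\,u\,(u-u_-)(u_+-u),\qquad \gamma\equiv\frac{\mu}{u_+-u_-},
\label{flow}
\end{equation}
where $\gamma=1$ in Model I. Partial fractions give the exact number of e-folds between $u_*$ and the end of inflation,
\begin{equation}
N=\frac{F(u_*)-F(u_e)}{2\mu},\qquad
F(u)\equiv\frac1{u_-}\ln\frac{u}{u-u_-}+\frac1{u_+}\ln\frac{u_+-u}{u}.
\label{efolds}
\end{equation}
For $u_-=0$, the first term of $F$ is $1/u$. The end point $u_e=1/\sqrt2$ is fixed by the dynamics, so there is no parameter $\Delta N$. We take $N=60$, as in \cite{LMK}. For later use, we note that
\begin{equation}
\epsilon_2\equiv\frac{d\ln\epsilon}{d\alpha}=4\gamma\,(u-u_-)(u_+-u)>0 .
\end{equation}

Along the trajectory, deviations from the Hamilton-Jacobi solution decay as $\delta H\propto a^{-3}$ \cite{SalopekBond}. We must also examine the two transverse fields. Both models are symmetric under rotations about the trajectory, so these fields decouple from the curvature perturbation at linear order. Each orthonormal component $\chi$ obeys \cite{SasakiStewart}
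\begin{equation}
\ddot\chi+3H\dot\chi+\left(\frac{k^2}{a^2}+m^2\right)\chi=0,
\end{equation}
where $m^2$ includes the contribution of the field space curvature.

For $k\to0$, this equation can be solved exactly. By Eq.~(\ref{eigen}), both transverse eigenvalues of the Hessian of $H$ equal $(\lambda h-h'')/2$. The separation of neighboring guided trajectories therefore satisfies $\dot\chi=-(\lambda h-h'')\chi$. Since $d\ln|\dot\phi|/dt=-2h''$, one solution is $a^{-\lambda}|\dot\phi|^{-1/2}$. The Wronskian is proportional to $a^{-3}$, which gives the general solution
\begin{equation}
\chi=\frac{1}{a^{\lambda}|\dot\phi|^{1/2}}\left(c_1+c_2\int a^{2\lambda-3}\,d\phi\right).
\label{chi}
\end{equation}

In Model II, $\lambda=3/2$, and Eq.~(\ref{chi}) reduces to
\begin{equation}
\chi=\frac{c_1+c_2\,\phi}{\sqrt{a^3|\dot\phi|}},\qquad
\frac{d}{d\alpha}\ln\left(a^3|\dot\phi|\right)=3-\epsilon+\frac{\epsilon_2}{2}>0 .
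\end{equation}
During slow roll, the transverse modes decay as $a^{-3/2}$, up to the factor linear in $\phi$. This corresponds to $m^2\simeq9H^2/4$, so isocurvature perturbations on CMB scales are strongly suppressed. During kination, the modes grow at most linearly in $\phi$. For $q\neq0$, Eq.~(\ref{chi}) instead gives a growth $a^{6|q|}$ during kination. The untuned value $q=0$ is thus the best behaved one.

In Model I, a constant transverse displacement is a symmetry. It changes neither the expansion history nor $\delta N$. The conserved charges make the homogeneous transverse kinetic energy scale as $a^{-6}\cosh^{-2}x$. Its ratio to $H^2$ is proportional to $a^{-6}e^{-2\nu x}$ and decreases monotonically, because $4\nu u/L<4u_+^2\leq6$. The proper separation $\chi\propto\cosh x$ does grow after inflation, so transverse gradients may become important during a long kination era.

The curvature perturbation is therefore that of a single field. We evaluate the spectra at the same order as \cite{LMK}, using $\delta\phi\simeq H/2\pi$ and $d\ln k\simeq d\alpha$. The $\delta N$ formalism \cite{SasakiStewart} gives
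\begin{equation}
P_R\simeq\left(\frac{H}{4\pi u}\right)^2,\qquad P_T\simeq\frac{2H^2}{\pi^2}.
\label{spectra}
\end{equation}
From now on, all quantities are evaluated at $u=u_*$.

\section{The spectral index and the running spectral index}
\label{sec:index}

From Eqs.~(\ref{flow}) and (\ref{spectra}), the spectral index and its running are
\begin{align}
n_S&\simeq1-2\epsilon-\epsilon_2=1-4u^2-4\gamma\,(u-u_-)(u_+-u), \label{ns}\\
n'&\equiv\frac{dn_S}{d\ln k}\simeq-2u\,\epsilon_2\left[2u+\gamma\,(u_++u_--2u)\right]. \label{run}
\end{align}
In Model I, Eq.~(\ref{ns}) simplifies to $n_S\simeq1+4\lambda-8\nu u/L$. For $u\ll u_+$, the first term of $F$ dominates in Eq.~(\ref{efolds}), and we find
\begin{equation}
u\simeq\frac{u_-}{1-e^{-2\mu u_-N}},\qquad
n_S\simeq1-\frac{4\mu u_-}{e^{2\mu u_-N}-1}.
\end{equation}
For $u_-=0$, this is the familiar result $1-2/N$ of $\alpha$-attractors. A small positive $u_-$ raises $n_S$ by about $2\mu u_-$. In Model I, this corresponds to $q$ slightly below $1/4$.

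Table~\ref{tab} lists three examples. They are evaluated directly from Eqs.~(\ref{efolds}), (\ref{ns}) and (\ref{run}), together with the formulae of the next section.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
 & Model I (a) & Model I (b) & Model II\\
\hline
$q$ & $1/4$ & $0.24939$ & $0$\\
$L$ & $1.633$ & $1.637$ & $0.03$\\
$\mu$ & $1.2247$ & $1.2217$ & $20$\\
$u_-$ & $0$ & $3\times10^{-3}$ & $1.8\times10^{-4}$\\
\hline
$u_*$ & $6.949\times10^{-3}$ & $8.565\times10^{-3}$ & $5.140\times10^{-4}$\\
$n_S$ & $0.9660$ & $0.9726$ & $0.9733$\\
$n'$ & $-5.8\times10^{-4}$ & $-5.7\times10^{-4}$ & $-5.5\times10^{-4}$\\
$r$ & $1.5\times10^{-3}$ & $2.3\times10^{-3}$ & $8.5\times10^{-6}$\\
$H_*$ & $4.0\times10^{-6}$ & $4.9\times10^{-6}$ & $3.0\times10^{-7}$\\
\hline
\end{tabular}
\caption{Predictions for $u_+=\sqrt{3/2}$, evaluated $60$ e-folds before inflation ends at $\epsilon=1$.}
\label{tab}
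\end{table}

\section{The tensor-to-scalar ratio and the parameter $M$}
\label{sec:ratio}

Equation~(\ref{spectra}) gives the tensor-to-scalar ratio
\begin{equation}
r\simeq32u^2 .
\end{equation}
The normalization $P_R=2.1\times10^{-9}$ gives $H_*=5.76\times10^{-4}\,u_*$. This fixes $M$ through Eq.~(\ref{family}), where $e^{\mu\phi_*}=(u_+-u_*)/(u_*-u_-)$. For the examples in Table~\ref{tab}, $M$ equals $H_*$ to about $1\%$.

Model I predicts a lower bound on $r$. For $q\leq1/4$, we have $u_-\geq0$, and Eq.~(\ref{flow}) gives $du/d\alpha\leq\sqrt6\,u^2$. Hence $1/u_*\leq\sqrt2+\sqrt6\,N$, and
\begin{equation}
r\geq\frac{16}{\left(1+\sqrt3\,N\right)^2}.
\end{equation}
For $N=60$, this implies $r>1.4\times10^{-3}$, which is comparable to the sensitivity $\sigma(r)\simeq10^{-3}$ targeted by upcoming experiments \cite{Balkenhol}.

The combination of Planck, ACT, SPT and BICEP/Keck gives $n_S=0.9682\pm0.0032$ and $r<0.034$. With the DESI data, the constraints become $n_S=0.9728\pm0.0029$ and $r<0.035$ \cite{Balkenhol}. Model I (a) is within $0.7\sigma$ of the first value of $n_S$. Model I (b) and Model II are within $0.2\sigma$ of the second. They are also within about $0.5\sigma$ of the P-ACT-LB value $0.9743\pm0.0034$ \cite{ACT}, the data combination used in \cite{LMK}. All three examples are far below the bound on $r$.

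For comparison, consider the model of \cite{LMK} without its cutoff. It predicts
\begin{equation}
r=\frac{32\omega^2}{K^2-1},\qquad 1-n_S=4\omega^2\,\frac{K^2+1}{K^2-1},\qquad K^2=(1+2\omega^2)\,e^{240\omega^2}.
\end{equation}
With $y\equiv242\omega^2$, we have $K^2\leq e^y$, and therefore
\begin{equation}
r\geq\frac{16}{121}\,\frac{y}{e^y-1},\qquad 1-n_S\geq\frac{2y}{121}\coth\frac y2 .
\end{equation}
The bound $r<0.035$ requires $y>2.25$, and then $n_S<0.955$. This is more than $4\sigma$ below the CMB value and more than $6\sigma$ below the value including DESI.

\section{Conclusion}
\label{sec:conclusion}

We have shown that a unit-modulus wave function of the universe is compatible with a non-negative potential, a graceful exit and the current constraints on $n_S$ and $r$. For separable wave functions, this is impossible in a flat or compact field space. In $\mathbb{H}^3$, Model I achieves it with elementary functions. The curvature radius $L$ replaces the cutoff $\Delta N$ and is confined to a finite window. Equation~(\ref{embed}) extends the result to every operator ordering. For $q=0$, the extra fields are heavy during inflation.

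The two models serve different purposes. Model I is fixed by symmetry and is predictive, but it needs $q\simeq1/4$. Model II needs no tuning of $q$, but the flatness of its potential comes from the choice of $h$.

The wave functions and the backgrounds are exact, while the spectra are given at leading order. We have compared them with published constraints and have not performed a likelihood analysis. Reheating has not been modeled. Since a guided trajectory cannot settle in a Minkowski vacuum, radiation has to be produced while the field rolls, as in quintessential inflation. This process will determine the precise value of $N$.

\appendix

\section{Proof of the embedding formula}
\label{app:proof}

Here we prove the statement following Eq.~(\ref{embed}). The integral is an adaptation to $\mathbb{H}^3$ of Whittaker's representation of harmonic functions \cite{Whittaker}.

The point $\zeta$ lies on a circle of radius $\sin\theta$ around $1$, so $\zeta\neq0$ and $|\arg\zeta|\leq\theta$. The argument of $h$ thus stays inside the strip. The substitution $\psi\to-\psi$ shows that $H$ is real. Shifting $\psi$ by $\varphi$ shows that $H$ is smooth in the Cartesian coordinate $e^{i\varphi}\sin\theta$, including on the axis, where $H=h$.

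For the metric (\ref{tube}), Eq.~(\ref{eigen}) reads
\begin{equation}
\cos^2\theta\left[H_{\phi\phi}+\frac1{L^2}\left(H_{\theta\theta}+\frac{H_\theta}{\sin\theta\cos\theta}\right)\right]=\lambda H,
\label{pde}
\end{equation}
where subscripts denote partial derivatives. We first take $h=e^{p\phi/L}$. The integrand of Eq.~(\ref{embed}) is then $e^{p\phi/L}\zeta^{(\sigma+p)/2}\bar\zeta^{(\sigma-p)/2}$. Expanding both powers by the binomial theorem, we obtain
\begin{equation}
H=e^{p\phi/L}(1-z)^{-\sigma/2}g(z),\qquad
g={}_2F_1\left(-\frac{\sigma+p}2,-\frac{\sigma-p}2;1;z\right),\qquad z\equiv\sin^2\theta .
\end{equation}
Using $\sigma(\sigma+2)=\lambda L^2$, Eq.~(\ref{pde}) reduces to
\begin{equation}
z(1-z)g''+\left[1-(1-\sigma)z\right]g'-\frac{\sigma^2-p^2}{4}\,g=0,
\end{equation}
which is the hypergeometric equation satisfied by $g$. Differentiating with respect to $p$ at $p=0$ proves Eq.~(\ref{pde}) for all polynomials $h$. For general $h$, the Taylor series about a real point $\phi_0$ converges locally uniformly, with all its derivatives, in the disk of radius $\pi L/2$. This disk contains all the arguments of $h$ when $\theta<\pi/2$ is fixed and $\phi$ is near $\phi_0$. Hence Eq.~(\ref{pde}) holds in general.

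Next, we bound the derivatives along $\phi$. For real $\phi$ and $|\tau|\leq L\theta$, integrating $u$ in the imaginary direction gives
\begin{equation}
\left|\arg h(\phi+i\tau)\right|\leq\sqrt{\frac32}\,L\theta\leq\frac\theta2 .
\end{equation}
Let $I>0$ be the expression (\ref{embed}) with $h$ replaced by $|h|$. The weight in the integral is positive, so $H\geq I\cos(\theta/2)>0$. From $h'=uh$ and $h''=(u'+u^2)h$, we also have $|H_\phi|\leq\sqrt{3/2}\,I$ and $|H_{\phi\phi}|\leq CI$. Therefore,
\begin{equation}
\frac{|H_\phi|}{H}\leq\frac{\sqrt{3/2}}{\cos(\theta/2)},\qquad
\frac{|H_{\phi\phi}|}{H}\leq\frac{C}{\cos(\theta/2)} .
\label{long}
\end{equation}

To bound the transverse derivative, we define $v$ by
\begin{equation}
\frac{\cos\theta}{L}\,\frac{H_\theta}{H}=v\sin\theta .
\end{equation}
Since $H$ is smooth and even in $\theta$, so is $v$. At fixed $\phi$, Eq.~(\ref{pde}) becomes the Riccati equation
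\begin{equation}
\sin\theta\cos\theta\;v_\theta=LR-2v-Lv^2\sin^2\theta,\qquad R\equiv\lambda-\cos^2\theta\,\frac{H_{\phi\phi}}{H}.
\end{equation}
Equations~(\ref{hyp}) and (\ref{long}) give $|LR|\leq1/2$, because $\cos^2\theta\leq\cos(\theta/2)$. On the axis, $v=LR/2$, so $|v|\leq1/4$. At $v=1/2$, the right-hand side is at most $-1/2$. At $v=-1/2$, it is at least $1/2-L/4>0$. Hence $v$ cannot reach either value as $\theta$ increases, and $|v|<1/2$ everywhere.

Finally, inserting these bounds into Eq.~(\ref{hj}), we find
\begin{align}
\frac{V}{H^2}&=3-2\cos^2\theta\,\frac{H_\phi^2}{H^2}-2v^2\sin^2\theta\\
&\geq3\left[1-\frac{\cos^2\theta}{\cos^2(\theta/2)}\right]-\frac12\sin^2\theta\\
&=\left[3-\frac{3\cos^2\theta}{(1+\cos\theta)^2}-\frac12\right]\sin^2\theta\;\geq\;\frac74\sin^2\theta .
\end{align}
This is Eq.~(\ref{positive}), and the proof is complete.

\end{document}
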